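\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rigidity of elliptic summation formulas]{Rigidity of summation
formulas for elliptic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D67, 33E05; Secondary 33F10, 39A13}

\begin{abstract}
We prove that every Wilf--Zeilberger identity for elliptic hypergeometric
terms, in any number of variables and at a single multiplicatively
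independent pair of nome and base, belongs to a family in which nome and
base are free. The family is defined by monomial conditions, and is totally
elliptic and modular. The proof rests on the invariance of a cohomology group
under $\mathrm{SL}_3(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}
The theory of elliptic hypergeometric series began with two identities,
the extensions by Frenkel and Turaev~\cite{FT} of Jackson's sum and of Bailey's
transformation. Warnaar~\cite{W} showed that these are far from isolated.
He added quadratic, cubic and quartic identities and a sum on the root system
C$_n$, and conjectured a second C$_n$ sum and its Bailey transformation. These
were proved in \cite{Ro} and \cite{CG,Ra06}, and the list has been growing
ever since, see~\cite{RW}.

The entries of this list share three features. They hold for every nome $p$
and every base $q$. Their side conditions, such as $bcd=aq$, are monomial,
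and so is the argument of the series. Finally, they are modular and
\emph{totally elliptic}, that is, elliptic in $q$ and in the parameters as
well as in the summation index.

None of this is built into Spiridonov's general definition~\cite{Sp02}, which
asks only that the ratio of consecutive terms be an elliptic function of the
index. The definition leaves room for a summation that is valid on a single
elliptic curve, or one whose argument is a modular function or a quotient of
theta functions. It is known that total ellipticity implies modularity for
large classes of terms~\cite{Sp02,Sp11}. In the setting of integrals,
Spiridonov and Vartanov~\cite{SV} conjectured that total ellipticity is
necessary for an exact formula to exist.

In this paper we show that all three features are forced upon any identity
that has a certificate in the sense of Wilf and Zeilberger~\cite{WZ,Z}.
There is no restriction on the number of summations, the number of factors, or
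the powers $q^r$ used as bases, and we do not assume that the series are
well-poised. Such an identity, given at one numerical point with $p$ and $q$
multiplicatively independent, extends to a monomial, totally elliptic and
modular family in which $p$ and $q$ are free (Theorem~\ref{main}). The
conditions on the parameters can be read off from the summand.
For a nontrivial WZ pair the argument has no freedom at all. It is a root of
unity times a product of rational powers of $p$, $q$ and the parameters
(Theorem~\ref{pairs}). In particular, the series counterpart of the
conjecture of~\cite{SV} holds for WZ pairs.

Several ideas in the proof come from elsewhere. The description of WZ
identities as closed forms is Zeilberger's~\cite{Z}, and the cohomology we use is
an elliptic version of that of Aomoto~\cite{Ao} and of Tarasov and
Varchenko~\cite{TV}. The exchange of nome and base is familiar from the
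monodromy of elliptic difference equations~\cite{Kr,Ra11}, and
$\mathrm{SL}_3(\Z)$ from the work of Felder, Varchenko and others on the elliptic
gamma function~\cite{FHRZ,FV}. We compare two algebraic structures on a
jump locus, as Simpson~\cite{Si} did for local systems, and we spread a
property along the orbit of an arithmetic group, as Verbitsky~\cite{V} did
for hyperk\"ahler manifolds.

Section~\ref{secterms} introduces terms and closed forms and states the two
theorems. In section~\ref{secfinite} we compute the cohomology by a finite
complex which is holomorphic in all parameters. Section~\ref{secperiods} shows
that the cohomology is unchanged when the three periods are replaced by
another basis of the group they generate. The main theorem is proved in
section~\ref{secmono} and applied to summation formulas in
section~\ref{secsum}. The last section explains what the method leaves open.

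\section{Elliptic hypergeometric terms and their closed forms}\label{secterms}
Let $0<|p|<1$ and $q\in\C^*$. As in \cite{W} we write
\[
E(x)=E(x;p)=\prod_{i\geq 0}(1-xp^i)(1-p^{i+1}/x)
\]
and
\[
(a)_n=(a;q,p)_n=\prod_{i=0}^{n-1}E(aq^i),\qquad (a)_{-n}=1/(aq^{-n})_n
\qquad(n\geq 0).
\]
For integers $n$, $k$ and $r\geq 1$ we have
\begin{gather}
(a)_n=(-a)^{nk}p^{n\binom k2}q^{k\binom n2}(ap^k)_n,\label{quasi}\\
1/(a)_n=(-a)^{-n}q^{-\binom n2}(q/a)_{-n},\label{refl}\\
(a^r;q^r,p)_n=\prod_{i=0}^{r-1}\prod_{\epsilon^r=1}(\epsilon ap^{i/r})_n.
\label{mult}
\end{gather}
By \eqref{refl} and \eqref{mult} all shifted factorials in a summand may be
put in the numerator and in base $q$. We therefore consider summands
\begin{equation}\label{summand}
f(q^{k_1},\dots,q^{k_d})\,z^k\,q^{(k\cdot Bk-\sum_rB_{rr}k_r)/2}
\prod_{j=1}^m(a_j)_{\ell_j\cdot k},\qquad k\in\Z^d,
\end{equation}
where $z^k=z_1^{k_1}\cdots z_d^{k_d}$ and $f$ is a quotient of theta
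functions, such as the very-well-poised factor.

More precisely, fix nonzero \emph{slopes} $\ell_1,\dots,\ell_m\in\Z^d$
which span $\R^d$ and satisfy
\begin{equation}\label{cubic}
\sum_{j=1}^m(\ell_j\cdot s)^3=0\qquad\text{for all }s\in\R^d.
\end{equation}
The numbers $D_{rs}=\frac12\sum_j\ell_{jr}\ell_{js}$ are then integers.
A \emph{term} $T$ consists of $p$, $q$, parameters $a\in(\C^*)^m$, an argument
$z\in(\C^*)^d$, a multiplier $u\in(\C^*)^d$, and symmetric integer matrices
$B$ and $C$, subject to the \emph{balancing conditions}
\begin{equation}\label{bal}
\prod_{j=1}^m a_j^{\ell_{jr}\ell_{js}}=p^{D_{rs}+B_{rs}}q^{D_{rs}-C_{rs}},
\qquad 1\leq r,s\leq d.
\end{equation}
For $x\in(\C^*)^d$ put $y_j=a_jx^{\ell_j}$. With $B_r$ and $C_r$ the rows of
$B$ and $C$, define
\begin{align*}
P_rf(x)&=u_rx^{C_r}f(x_1,\dots,px_r,\dots,x_d),\\
S_rf(x)&=z_rx^{B_r}\prod_{j=1}^m(y_j)_{\ell_{jr}}\;f(x_1,\dots,qx_r,\dots,x_d).
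\end{align*}
Then \eqref{summand} is the value of $S^kf=S_1^{k_1}\cdots S_d^{k_d}f$ at
$x=(1,\dots,1)$. By \eqref{quasi}, conditions \eqref{cubic} and \eqref{bal}
say that these $2d$ operators commute. Equivalently, the term ratios $S_rf/f$
are elliptic whenever $f$ is fixed by all the $P_r$.

For $\mathbf n\in\Z^m$ let $\cN(\mathbf n)$ be the sheaf of holomorphic
multiples of $\prod_j(y_j)_{-n_j}$ on $(\C^*)^d$. These sheaves increase with
$\mathbf n$, are preserved by the $P_r$, and satisfy
\begin{equation}\label{shift}
S^k\cN(\mathbf n)=\cN(n_1-\ell_1\cdot k,\dots,n_m-\ell_m\cdot k).
\end{equation}
Let $\cN$ be their union, and let $N(\mathbf n)$ and $N$ be the spaces of
global sections of $\cN(\mathbf n)$ and $\cN$ fixed by all the $P_r$.
An \emph{$i$-form} of $T$ is an element of $N\otimes\bigwedge^i\C^d$, and the
differential is
\[
\delta=\sum_{r=1}^d(S_r-1)\,dk_r\wedge{}.
\]
The space of closed $i$-forms modulo exact ones is the group cohomology
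$H^i(T)=H^i(\Z^d,N)$. Closed $(d-1)$-forms are WZ identities. For $d=2$ they
are the WZ pairs
\begin{equation}\label{WZ}
F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k),
\end{equation}
and the exact pairs are those for which \eqref{WZ} merely says that two
differences commute. Any denominator that is a product of factors $E(bx^\ell)$
can be accommodated. Indeed, by \eqref{refl} we may insert the elementary
factor $(b)_{\ell\cdot k}(q/b)_{-\ell\cdot k}$ into \eqref{summand}.

For example, put $b_0=a$ and $\mu=aq/b_1b_2b_3$. The Frenkel--Turaev sum is
$\sum_kF(n,k)=1$, where
\[
F(n,k)=\mu^k\,\frac{E(aq^{2k})}{E(a)}
\frac{(a\mu)_{n+k}(\mu)_{n-k}}{(aq)_{n+k}(q)_{n-k}}
\prod_{i=0}^3\frac{(b_i)_k(aq/b_i)_n}{(aq/b_i)_k(\mu b_i)_n}.
\]
Here \eqref{WZ} holds with
\[
G(n,k)=-F(n,k)\,q^{n-k+1}
\frac{E(\mu q^{n-k})E(a\mu q^{2n+1})}{E(aq^{2k})E(q^{n-k+1})}
\prod_{i=0}^3\frac{E(aq^k/b_i)}{E(\mu b_iq^n)}.
\]
To see this, divide by $F(n,k)$. Both sides are then elliptic in $q^k$, have the
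same residues, and equal $-1$ at $q^k=\mu q^n$.

We next describe the families in which a term will be moved.
A \emph{circuit} is a primitive vector $c\in\Z_{\geq0}^m$ of minimal support
such that $\sum_jc_j\ell_j=0$. There are finitely many circuits. A circuit is
\emph{resonant} if
\begin{equation}\label{res}
\prod_{j=1}^m a_j^{c_j}\in p^\Z q^\Z.
\end{equation}
In the example the factors $(b_i)_k$, $1/(aq)_{n+k}$ and $(aq/b_i)_n$ form a
resonant circuit, as do $1/(aq/b_i)_k$, $1/(q)_{n-k}$ and $(aq/b_i)_n$.
Together these resonances express that the series is well-poised.

Write $\e(t)=\exp(2\pi\mathrm{i}t)$ and
\[
p=\e(\tau),\qquad q=\e(\sigma),\qquad a_j=\e(\alpha_j).
\]
Let $T_0$ be a term for which $p$ and $q$ are multiplicatively independent,
and choose logarithms. Each condition \eqref{bal}, and each resonance
\eqref{res} of $T_0$, equates an integer combination of the $\alpha_j$ with a
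definite integer combination of $1,\tau,\sigma$. The set $W$ of all
$w=(\tau,\sigma,\alpha)$ with $\Im\tau>0$ that satisfy these same equations
is the \emph{stratum} of $T_0$. The equations imply no relation between
$1,\tau,\sigma$, so that $W$ is parametrized by
\begin{equation}\label{param}
\alpha=\rho_0+\rho_1\tau+\rho_2\sigma+R\beta,\qquad
\Im\tau>0,\quad\sigma\in\C,\quad\beta\in\C^\kappa.
\end{equation}
Here $\rho_i\in\Q^m$ and $R$ is an integer matrix of rank $\kappa$. The
matrices $B$ and $C$ are determined by $W$. A point of $W$, or a term over
that point, is \emph{admissible} if $p$ and $q$ are multiplicatively
independent and no further circuit is resonant. The other points lie in
countably many hyperplanes.

Multiplying $f$ by a monomial identifies the terms $(z,u)$ and $(zq^b,up^b)$
for $b\in\Z^d$. The terms over $W$ thus form the complex manifold
\[
\cP=\bigl(W\times(\C^*)^{2d}\bigr)/\Z^d .
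\]
A \emph{monomial family} over $W$ is a submanifold of $W\times(\C^*)^{2d}$,
or its image in $\cP$, given by equations
\begin{equation}\label{mono}
z^{k^{(i)}}=\e(\zeta_i(w)),\qquad u^{k^{(i)}}=\e(\upsilon_i(w)),\qquad
1\leq i\leq s.
\end{equation}
Here $k^{(1)},\dots,k^{(s)}$ is part of a basis of $\Z^d$, and
$\zeta_i,\upsilon_i$ are affine functions of $(\tau,\sigma,\alpha)$ with
rational coefficients. The family is \emph{rigid} if $s=d$.

Finally, consider the group of substitutions
\begin{equation}\label{jac}
(\tau,\sigma,\beta)\mapsto(\omega_2,\sigma+\lambda_0,\beta+\lambda)/\omega_1,
\end{equation}
where $\omega_1,\omega_2$ is an oriented basis of $\Z+\Z\tau$, and $\lambda_0$
and the entries of $\lambda$ lie in this lattice. On a subgroup of finite
index these change neither the elliptic curve nor the points on it defined by
$q$ and the $a_j$. The quasi-periodicity and modularity of $E$ then rewrite a
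term over $w$ as a term over the image of $w$, see section~\ref{secperiods}. A
family is \emph{totally elliptic and modular} if it is stable under this
rewriting for a subgroup of finite index. For a rigid family with $C=0$ and
$u=1$, this says precisely that the term ratios $S_r1$ are invariant under that
subgroup. Passing to finite index is needed even in the standard examples, see
\cite{Sp02}.

\begin{theorem}\label{main}
Let $T_0$ be a term with $p$ and $q$ multiplicatively independent, and let $W$
be its stratum. Then $T_0$ lies in a monomial family $Y$ over $W$ with the
following properties.
\begin{enumerate}
\item Every closed form of $T_0$ is the value at $T_0$ of a holomorphic
family of closed forms on $Y$. If it is not exact, neither are the members of
the family at admissible points near $T_0$.
\item The family $Y$ is totally elliptic and modular.
\item If $Y$ is rigid, then for each $i$ the dimension of $H^i(T)$ is the
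same for all admissible $T\in Y$.
\end{enumerate}
For given slopes, finitely many families $Y$ serve for all $T_0$, up to
multiplication of the $a_j$ by integer powers of $p$ and $q$.
\end{theorem}

In (1), holomorphic means that the coefficients are $\prod_j(y_j)_{-n}$ times
functions holomorphic in $x$ and on the manifold \eqref{mono}.

Call a term \emph{degenerate} if $S^kf=f$ for some primitive $k\in\Z^d$ and
some nonzero $f\in N$. For $d=2$ this means that the summand can be made to
depend on a single linear combination of the indices.

\begin{theorem}\label{pairs}
In Theorem~\ref{main} let $d=2$. If $T_0$ is not degenerate and has a WZ pair
that is not exact, then $Y$ may be taken to be rigid.
\end{theorem}

\section{A finite complex}\label{secfinite}
The space $N$ is infinite-dimensional, so our first task is to replace the
complex of forms by one to which semicontinuity applies. The construction is a
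cellular resolution in the manner of Bayer, Popescu and Sturmfels~\cite{BPS}.

By means of the $P_r$, the sheaf $\cN(\mathbf n)$ descends to a line bundle on
the compact torus $X=(\C^*/p^\Z)^d$. Put
\[
Q=C+\sum_jn_j\ell_j\ell_j^{\mathsf T}.
\]
By \eqref{quasi}, $g\prod_j(y_j)_{-n_j}$ lies in $N(\mathbf n)$ exactly when
$g$ is holomorphic and
\[
g(x)=v_rx^{Q_r}g(x_1,\dots,px_r,\dots,x_d),\qquad 1\leq r\leq d,
\]
where $\pm v_r/u_r$ is a monomial in $p,q,a$.

If $Q$ is positive definite, the Laurent coefficients of $g$ may be chosen
freely on a set of representatives of $\Z^d/Q\Z^d$. This gives a basis of
$N(\mathbf n)$ that is holomorphic in $(w,u)$. In this case the line bundle has
no higher cohomology, whereas for negative definite $Q$ it has cohomology
only in degree $d$, see \cite[\S16]{M}. On a compact space cohomology commutes
with direct limits. Hence
\begin{equation}\label{acyclic}
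H^0(X,\cN)=N=\bigcup_{\mathbf n}N(\mathbf n),\qquad H^i(X,\cN)=0\quad(i>0).
\end{equation}

The hyperplanes $\ell_j\cdot s\in\Z$ cut $\R^d$ into bounded, relatively open,
convex cells, which are permuted freely by $\Z^d$. Fix an integer $n$. For a
cell $F$ and any $s\in F$ put $n_j(F)=n+\lfloor\ell_j\cdot s\rfloor$. These
numbers do not decrease on passing to a face. The cellular boundary therefore
makes
\[
\cK_i=\bigoplus_{\dim F=i}\cN(\mathbf n(F))
\]
into a complex of sheaves on $X$, with an augmentation $\cK_0\to\cN$.
By \eqref{shift}, $\Z^d$ acts on it through $(F,f)\mapsto(F-k,S^kf)$.

\begin{lemma}\label{resol}
There is an $n_0$, depending only on $W$, such that
\[
0\to\cK_d\to\dots\to\cK_0\to\cN\to0
\]
is exact for all $n\geq n_0$ and all admissible terms over $W$. If no circuit is
resonant, the sequence is exact for all $n\in\Z$.
\end{lemma}
\begin{proof}
Fix $x$, and let $J$ be the set of $j$ for which $y_j(x)\in p^\Z q^{m_j}$ with
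some, necessarily unique, integer $m_j$. Put $t_j=E(y_jq^{-m_j})$. The stalk
$\cN_x$ is free of rank one over $\cO_x$, and
\[
\cN(\mathbf n)_x=\cN_x\prod_{j\in J,\;n_j<m_j}t_j .
\]
Thus the stalk of our sequence arises, by extension of scalars, from the
corresponding complex of principal monomial ideals in a polynomial ring with
indeterminates $t_j$, $j\in J$. In multidegree $\nu$ the latter is the
augmented cellular chain complex of the polyhedron
\[
\{s:\ \ell_j\cdot s\geq m_j-n\text{ for all }j\in J\text{ with }\nu_j=0\}.
\]
If the polyhedron for $\nu=0$ is nonempty, all of these are contractible. We
then have a bounded exact complex of free modules, which splits and so
remains exact after extension of scalars.

If that polyhedron is empty, Farkas' lemma provides a circuit $c$ supported in
$J$ such that $\sum c_jm_j>n\sum c_j$. But
\[
\prod_ja_j^{c_j}=\prod_jy_j(x)^{c_j}\in p^\Z q^{\sum c_jm_j}.
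\]
So $c$ is resonant, and by admissibility $\sum c_jm_j$ is one of finitely many
integers determined by $W$. This is impossible for large $n$.
\end{proof}

From now on fix $n\geq n_0$ so large that $Q$ is positive definite for every
cell. This is possible because, by \eqref{cubic}, $Q$ depends only on $F$
modulo $\Z^d$. For every term over $W$, admissible or not, the coinvariants of
$H^0(X,\cK_\bullet)$ form a complex
\[
K_i=\bigoplus_{\substack{F\bmod\Z^d\\ \dim F=i}}N(\mathbf n(F)).
\]
In the above bases its differentials are finite matrices, whose entries are
Laurent polynomials in $z$ with coefficients holomorphic in $(w,u)$.

\begin{lemma}\label{finite}
There is a chain map from $K_i$ to the $(d-i)$-forms, given by fixed Laurent
polynomials in the $S_r$, which induces isomorphisms
$H_i(K)\cong H^{d-i}(T)$ for all admissible $T$.
\end{lemma}
\begin{proof}
Let $\mathcal C_\bullet$ be the cellular chain complex of $\R^d$. By
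Lemma~\ref{resol} and the vanishing of higher cohomology,
$H^0(X,\cK_\bullet)$ is a resolution of $N$ by free $\C[\Z^d]$-modules. So is
the larger complex $\mathcal C_\bullet\otimes N$. The inclusion therefore
becomes a quasi-isomorphism on taking coinvariants. Next, $\mathcal C_\bullet$
and the Koszul complex are free resolutions of $\Z$ over $\Z[\Z^d]$, and we fix
a homotopy equivalence between them. Tensoring the Koszul complex with $N$
and taking coinvariants gives the complex of forms, with degrees reversed.
\end{proof}

Taking $n$ in the opposite range shows that identities need resonances.
\begin{corollary}
If $p$ and $q$ are multiplicatively independent and no circuit is resonant,
every closed form of degree less than $d$ is exact.
\end{corollary}
\begin{proof}
Use Lemma~\ref{resol} with $n$ so negative that every $Q$ is negative
definite. By \eqref{acyclic} we get an exact sequence
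\[
0\to N\to H^d(X,\cK_d)\to\dots\to H^d(X,\cK_0)\to0 .
\]
The modules after $N$ are free, and a free $\C[\Z^d]$-module has cohomology
only in degree $d$.
\end{proof}

\section{Change of periods}\label{secperiods}
Let $L=\Z^3$ and let $\omega\colon L\to\C$ send the standard basis to
$1,\tau,\sigma$. In the variables $\xi$ given by $x=\e(\xi)$, the unit
translations, the $P_r$ and the $S_r$ define an action of $L^d$. Changing
$(z,u)$ multiplies this action by a character. Thus the fibre $\cP_w$ is a
principal homogeneous space under $G^d$, where
\begin{equation}\label{G}
G=\operatorname{Hom}(L,\C^*)/\{\e(b\omega):b\in\C\}
\cong(\C^*)^2/(q,p)^\Z .
\end{equation}
We use four kinds of \emph{moves}:
\begin{itemize}
\item[(a)] add $\pm1$, $\pm\tau$ or $\pm\sigma$ to some $\alpha_j$;
\item[(b)] add $\pm1$ or $\pm\tau$ to $\sigma$;
\item[(c)] $(\tau,\sigma,\alpha)\mapsto(\omega_2,\sigma,\alpha)/\omega_1$, with
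$\omega_1,\omega_2$ as in \eqref{jac};
\item[(d)] $(\tau,\sigma,\alpha_j)\mapsto(\sigma,-\tau,\alpha_j-\tau)$,
provided that $\Im\sigma>0$.
\end{itemize}
Balancing and resonance say that certain integer combinations of the
$\alpha_j$ lie in $\omega(L)$. Hence each move takes an open part of a stratum
$W$ onto an open part of a stratum $W'$, and admissible points correspond.

\begin{lemma}\label{moves}
Each move lifts to a biholomorphic map between the parts of $\cP$ and $\cP'$
over these open sets. The lift commutes with $G^d$ and preserves
$\dim H^i(T)$ for admissible $T$.

Adding $\tau$ to $\alpha_j$ fixes $u$ and multiplies each $z_r$ by a signed
monomial in $p,q,a$. Adding $\tau$ to $\sigma$ fixes $u$ and multiplies $z_r$
by $u_r$ times such a monomial. In move \textup{(d)} the new multiplier is
$u'=z$.
\end{lemma}
\begin{proof}
Adding integers does not change the term. By \eqref{quasi}, replacing $a_j$ by
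$a_jp$ can be compensated by a change of $B$ and $z$. Dividing all functions
by $E(y_j)$ replaces $a_j$ by $a_jq$, with a change of $C$ and $u$. Replacing
$S_r$ by $S_rP_r$ replaces $q$ by $qp$, again by \eqref{quasi}. None of these
operations changes the $\Z^d$-module $N$, and their effect on $(z,u)$ is as
stated.

For (c), the operator attached to the period $\omega_1k$, $k\in\Z^d$, is a
translation times the exponential of an affine function of $\xi$. The linear
part of that function is a fixed multiple of $Ck\cdot\xi$. Since $C$ is
symmetric, these operators become pure translations when all functions are
multiplied by the exponential of a suitable quadratic polynomial in $\xi$.
Locally this polynomial is holomorphic in $(w,u)$, and its exponential is
unique up to a constant and a monomial in $x'=\e(\xi/\omega_1)$.

By Jacobi's transformation, $E(\e(t);p)$ and $E(\e(t/\omega_1);p')$ differ by
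the exponential of a polynomial in $t$. So the sheaf $\cN$ has the required
form in the variables $x'$, and so have the remaining generators, apart from
factors that are exponentials of polynomials. These factors have the periods
$\omega_1k$, because the operators commute. They are therefore constants times
monomials in $x'$, and we obtain a term over $W'$ with the same module $N$.

In (d) we have $|p|,|q|<1$, and we use Ruijsenaars' elliptic gamma
function~\cite{Ru}
\[
\Gamma(y)=\prod_{i,k\geq0}\frac{1-p^{i+1}q^{k+1}/y}{1-p^iq^ky}.
\]
It satisfies $\Gamma(qy)=E(y;p)\Gamma(y)$ and $\Gamma(py)=E(y;q)\Gamma(y)$.
With $\Phi=\prod_j\Gamma(y_j)$ we find
\begin{align*}
\Phi S_r\Phi^{-1}g&=z_rx^{B_r}g(x_1,\dots,qx_r,\dots,x_d),\\
\Phi P_r^{-1}\Phi^{-1}g&=u_r^{-1}p^{C_{rr}}x^{-C_r}
\prod_j(y_j/p;1/p,q)_{\ell_{jr}}\;g(x_1,\dots,x_r/p,\dots,x_d).
\end{align*}
These are the operators $P'_r$ and $S'_r$ of a term $T'$ with nome $q$, base
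$1/p$, parameters $a_j/p$, multiplier $u'=z$ and argument
$z'_r=p^{C_{rr}}/u_r$.

Now let $T$ be admissible. We have $\Gamma(y)(y)_{-n}=\Gamma(yq^{-n})$. On a
fixed compact subset of $\C^*$ and for large $n$, this function has no zeros,
and has simple poles at the points $p^{-i}q^k$ with $i\geq0$ and $k\in\Z$.
The same is true of
\[
(y/p;1/p,q)_{-n}=\prod_{i=0}^{n-1}E(yp^i;q)^{-1}.
\]
Consequently $\Phi\cN=\cN'$.

Consider the equivariant cohomology of $\cN$ on $(\C^*)^d$ for the group
$\Z^{2d}$ generated by all $P_r$ and $S_r$, that is, the derived functors of
invariant sections \cite[Ch.~V]{Gr}. The subgroup generated by the $P_r$ acts
freely and properly discontinuously, so its equivariant cohomology is
$H^*(X,\cN)$. By \eqref{acyclic} and the Hochschild--Serre spectral sequence,
the cohomology for the whole group is $H^*(T)$. Starting instead from the
subgroup generated by the $S_r$, and using $\Phi\cN=\cN'$, we find that it is
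$H^*(T')$.

All four constructions are holomorphic and commute with twisting by
characters of $L^d$. They are thus bijective on fibres, and biholomorphic.
\end{proof}

Suitable chains of moves lead back to $W$. Let $M$ be a common denominator of
the $\rho_i$ in \eqref{param}. Take $\gamma\in\mathrm{SL}_3(\Z)$ congruent to
the identity modulo $M$, and $\lambda\in\omega(L)^\kappa$. Put
$(\omega_1,\omega_2,\omega_3)^{\mathsf T}=\gamma(1,\tau,\sigma)^{\mathsf T}$.
We call
\begin{equation}\label{return}
(\tau,\sigma,\beta)\mapsto(\omega_2,\omega_3,\beta+\lambda)/\omega_1
\end{equation}
a \emph{return}. It is defined wherever
$\Im(\overline{\omega_1}\omega_2)>0$. The images of $w$ under all returns form
the \emph{orbit} of $w$.

\begin{lemma}\label{chain}
Near any point where it is defined, a return is a composition of moves.
\end{lemma}
\begin{proof}
Define $v\in L\otimes\R$ by
$\Im\bigl(\overline{\omega(e)}\omega(e')\bigr)=\det(e,e',v)$. A positively
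oriented basis $e_1,e_2,e_3$ of $L$ satisfies
$\Im\bigl(\overline{\omega(e_1)}\omega(e_2)\bigr)>0$ exactly when
$e_3^*(v)>0$. Two such bases with the same $e_3^*$ are related by (b) and (c).
Move (d) replaces $e_3^*$ by $-e_2^*$. So we can pass from a covector $\phi$ to
a covector $\phi'$ whenever both are positive on $v$ and together they are part
of a basis.

Any two distinct primitive covectors that are positive on $v$ span a plane
cone of covectors positive on $v$. Subdividing it into unimodular cones gives
a chain of such steps. Finally, the values of $\omega_1\alpha$ reached by this
chain and prescribed by \eqref{return} differ by an element of $\omega(L)^m$,
since $\gamma\equiv1\bmod M$. This difference is removed by (a).
\end{proof}

The next lemma holds because every orbit accumulates on the whole of the
locus $\sigma=0$.
\begin{lemma}\label{dense}
No orbit is contained in a proper analytic subset of $W$.
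\end{lemma}
\begin{proof}
Since $W$ is Stein, it suffices to show that a holomorphic function $\varphi$
vanishing on an orbit is zero. Otherwise write $\varphi=\sigma^\nu\psi$, with
$\psi$ not identically zero on $\sigma=0$. The orbit contains a point with
$\sigma\notin\R$, as we may add $M\tau$ to $\sigma$. Apply to it the returns with
\[
\omega_1=1+m_1\sigma,\qquad\omega_2=\tau+m_2+m_3\sigma,\qquad\omega_3=\sigma,
\qquad m_i\in M\Z.
\]
As $m_1\to\infty$, the new value $\sigma/\omega_1$ is nonzero and tends to
zero. Also $\Z+\Z\sigma$ is a lattice and $\omega_1\to\infty$. We may therefore
choose $m_2$, $m_3$ and $\lambda$ so that the new $(\tau,\beta)$ tends to any
prescribed point. Thus $\psi$ vanishes on $\sigma=0$, a contradiction.
\end{proof}

\section{Monomial families}\label{secmono}
For $h=(h_0,\dots,h_d)\in\Z_{\geq0}^{d+1}$ define the jump locus
\[
Z_h=\{T\in\cP:\ \dim H_{d-i}(K)\geq h_i\text{ for }0\leq i\leq d\}.
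\]
Only finitely many of these are nonempty. Letting $z$ range over
$(\mathbb P^1)^d$ enlarges $\cP$ to a manifold $\overline{\cP}$ that is proper
over $W$, with projective fibres. The set $Z_h$ is defined by conditions on
minors, which are Laurent polynomials in $z$. Its closure in $\overline{\cP}$
is therefore analytic.

By Remmert's proper mapping theorem, the closure of each irreducible component
of $Z_h$ has analytic image in $W$. Call the component \emph{dominant} if this
image is $W$. By properness there are finitely many dominant components, and
all the others together lie over a proper analytic subset $W_0$ of $W$.
Let $Z_h^+$ be the union of the dominant components.

\begin{lemma}\label{dom}
The set $Z_h^+$ is the closure of the set of admissible points of $Z_h$.
In particular, the sets $Z_h^+$ correspond under all moves.
\end{lemma}
\begin{proof}
By Baire's theorem admissible points are dense in each dominant component.
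Conversely, let $T\in Z_h$ be admissible. By Lemma~\ref{dense} some return $g$
carries it to a term that does not lie over $W_0$. By Lemmas~\ref{finite},
\ref{moves} and~\ref{chain} we have $gT\in Z_h$, so that $gT$ lies on a dominant
component $Y$.

Arbitrarily near $gT$ there are open subsets of $Y$ that project onto open
subsets of $W$. These contain admissible points whose images under $g^{-1}$ do
not lie over $W_0$. The images belong to $Z_h$, hence to $Z_h^+$, and they
accumulate at $T$. Thus $T\in Z_h^+$.
\end{proof}

To determine the fibres of $Z_h$ we use a theorem of Ax~\cite{Ax}, in the form
given by \cite[Theorem~3.8]{Ki}. \emph{Let $S$ be a complex semi-abelian
variety, and $U$ a connected, locally closed complex submanifold of its Lie
algebra such that $\exp U$ lies in no coset of a proper algebraic subgroup. Then
the Zariski closure of $\{(t,\exp t):t\in U\}$ has dimension at least
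$\dim S+\dim U$.}

For $|q|<1$ the group \eqref{G} has two structures of semi-abelian surface.
The map $(z,u)\mapsto u$ makes it an extension $G_1$ of $\C^*/p^\Z$ by $\C^*$,
and $(z,u)\mapsto z$ makes it an extension $G_2$ of $\C^*/q^\Z$ by $\C^*$. For
$k\in\Z^d$ let $\pi_k(z,u)=(z^k,u^k)$. For a primitive sublattice $A$ of
$\Z^d$, let $G_A\subset G^d$ be the common kernel of the $\pi_k$ with $k\in A$.

\begin{lemma}\label{bialg}
Let $|p|,|q|<1$ be multiplicatively independent. Suppose that $\C^*/p^\Z$ and
$\C^*/q^\Z$ are not isogenous and have no complex multiplication. Then an
irreducible analytic subset $V$ of $G^d$ which is algebraic in both $G_1^d$ and
$G_2^d$ is a coset of some $G_A$.
\end{lemma}
\begin{proof}
A holomorphic character of $G$ has the form $z^ku^l$ with $q^kp^l=1$, and is
therefore trivial. It follows that an algebraic subgroup of
$G_1^e\times G_2^{e'}$ which maps onto the abelian quotient is the whole group,
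because the quotient by such a subgroup is an algebraic torus.

Let $A_1$ and $A_2$ be the primitive lattices of those $k$ for which
$u^k\bmod p^\Z$, respectively $z^k\bmod q^\Z$, is constant on $V$. For
$k\in A_1$ the image $\pi_k(V)$ lies in a coset of the subgroup $u=1$. Thus
$\pi_k$ has rank at most one on $V$, and the Zariski closure of $\pi_k(V)$ in
$G_2$ has dimension at most one. By the first paragraph, however, an open piece
of that coset is Zariski dense in $G_2$. So $\pi_k$ is constant on $V$. By
symmetry $A_1=A_2$, and $V$ lies in a coset of $G_{A_1}\cong G^e$.

We may now assume that $V\subset G^e$ and $A_1=A_2=0$. Embed $V$ diagonally in
$S=G_1^e\times G_2^e$. By the hypotheses on the two curves, an algebraic
subgroup with a coset containing $V$ maps onto the abelian quotient of $S$,
and hence equals $S$. Apply Ax's theorem to a local logarithm $U$ of the smooth
part of $V$. Since $U$ lies in the diagonal, of dimension $2e$, and $\exp U$
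lies in the algebraic set $V\times V$, we get
\[
4e+\dim V\leq 2e+2\dim V.
\]
Therefore $V=G^e$.
\end{proof}

\begin{lemma}\label{coset}
Every dominant component $Y$ of $Z_h$ is stable under some $G_A$ with
$\dim Y=\dim W+\dim G_A$.
\end{lemma}
\begin{proof}
Let $w$ be admissible and satisfy the hypotheses of Lemma~\ref{bialg}. By
Chow's theorem the fibre of $Z_h$ over $w$ is algebraic in $G_1^d$. Move (d)
identifies it with a fibre of a jump locus over $W'$, so that it is also
algebraic in $G_2^d$. Its components are therefore cosets of groups $G_A$.

Consider the points $T\in Y$ over such $w$ at which $Z_h$ is smooth and submersive
over $W$. They form a non-meagre subset of $Y$. For each of them there is an $A$
with $TG_A\subset Y$ and $\dim G_A=\dim Y-\dim W$. There are countably many $A$,
and for each the condition $TG_A\subset Y$ defines an analytic subset of $Y$.
By Baire's theorem one of these subsets is $Y$.
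\end{proof}

It remains to see how the cosets vary with $w$. For primitive $k\in\Z^d$ regard
$\pi_k$ as a map from $\cP$ to $\cP_k=(W\times(\C^*)^2)/\Z$. Let $\Sigma_k$ be
the closure of the union of the sets $\pi_k(Y)$, where $Y$ runs over those
dominant components, of all the $Z_h$, on which $\pi_k$ has generic rank $\dim W$.

\begin{lemma}\label{sheets}
The set $\Sigma_k$ is a finite disjoint union of graphs of maps
$w\mapsto(\e(\zeta(w)),\e(\upsilon(w)))$, with $\zeta$ and $\upsilon$ rational
affine functions.
\end{lemma}
\begin{proof}
The map $\pi_k$ extends meromorphically to the fibrewise compactifications. By
Remmert's theorem the closure of $\Sigma_k$ in $\overline{\cP}_k$ is analytic,
of pure dimension $\dim W$. Hence $\Sigma_k\to W$ is a finite unramified
covering outside a proper analytic subset of $W$.

The moves commute with $G^d$, and so descend to $\cP_k$. They respect
$\Sigma_k$ by Lemma~\ref{dom}, because the rank condition is local on $Y$. The
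set of $w$ near which $\Sigma_k$ is not a finite unramified covering is thus a
union of orbits. By Lemma~\ref{dense} it is empty. As $W$ is contractible,
$\Sigma_k$ is a finite disjoint union of graphs, with $\zeta$ and $\upsilon$
holomorphic on all of $W$.

The returns which translate $(\sigma,\beta)$ by
$\lambda\in M'(\Z+\Z\tau)^{1+\kappa}$, where $M'$ is a multiple of $M$, permute
these graphs. We choose $M'$ so that they fix each graph. If the
$\sigma$-component of $\lambda$ is $\nu\tau+\nu'$, Lemma~\ref{moves} gives
\begin{align}
\upsilon(w+\lambda)&=\upsilon(w)+b\tau+b',\label{ups}\\
\zeta(w+\lambda)&=\zeta(w)+\nu\,\upsilon(w)+\mu(w).\label{zet}
\end{align}
Here $b$ and $b'$ are integers and $\mu$ is a rational affine function, all
depending on $\lambda$. If $\lambda$ is real, $\mu-b\sigma$ is an integer.

Fix $\tau$. By \eqref{ups} the first derivatives of $\upsilon$ in
$(\sigma,\beta)$ are entire and periodic, hence constant. Each of these
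constants maps both $M'$ and $M'\tau$ into $\Z+\Z\tau$, identically in $\tau$,
and is therefore rational. In particular $b=0$ for real $\lambda$.

By \eqref{zet} the second derivatives of $\zeta$ in $(\sigma,\beta)$ are now
periodic, so that $\zeta$ has degree at most two in these variables. Its
increments under real $\lambda$ are integers. Hence it is affine in
$(\sigma,\beta)$, with rational slopes. For $\lambda=(M'\tau,0)$, equation
\eqref{zet} then says that $M'\upsilon+\mu$ is a rational multiple of $\tau$.
Thus $\upsilon$ is a rational affine function of $w$.

This conclusion applies to every stratum, in particular to the image of $W$ under
(d). That move is a rational affine change of coordinates, and it turns $z$
into $u'$. So $\zeta$ is rational affine where $\Im\sigma>0$, and therefore
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $h_i=\dim H^i(T_0)$. By Lemmas~\ref{finite} and~\ref{dom}, $T_0$ lies on a
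dominant component $Y$ of $Z_h$. Take $A$ as in Lemma~\ref{coset}, with basis
$k^{(1)},\dots,k^{(s)}$. Each $\pi_{k^{(i)}}(Y)$ lies in one of the graphs of
Lemma~\ref{sheets}. So $Y$ is contained in a monomial family, and equals it
because the dimensions agree. Adding integer multiples of $(\sigma,\tau)$ to
the $(\zeta_i,\upsilon_i)$, we may assume that $T_0$ itself satisfies
\eqref{mono}.

On $Y$ we have $\dim H_{d-i}(K)\geq h_i$, and by semicontinuity equality holds
near $T_0$. The differentials of $K$ therefore have constant rank near $T_0$,
and this is their generic rank on $Y$. By Cramer's rule each cycle of $K$ at
$T_0$ extends to a holomorphic family of cycles on the manifold \eqref{mono}.
A cycle that is not a boundary remains so nearby.

By Lemma~\ref{finite}, a closed form of $T_0$ is the image of a cycle plus a
form $\delta\eta$. The coefficients of $\eta$ lie in some $N(\mathbf n)$ with
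$Q$ positive definite, and they extend by means of the bases of
section~\ref{secfinite}. This proves (1).

The returns of the form \eqref{jac} make up a subgroup of finite index in the
group \eqref{jac}. They are composed of moves (a), (b) and (c), so they are
defined on all of $\cP$. They permute the finitely many components of $Z_h^+$,
and (2) follows.

Suppose that $Y$ is rigid and that $T\in Y$ is admissible. Then
$\dim H^i(T)\geq h_i$. Let $Y'$, with lattice $A'$, be the family obtained by
starting from $T$. For primitive $k\in A'$ the sets $\pi_k(Y)$ and $\pi_k(Y')$
are graphs in $\Sigma_k$ with a common point, so they coincide. Hence
$Y\subset Y'$, which gives the opposite inequality and proves (3).

Finally, each stratum carries finitely many dominant components. A stratum is
given by equations $\Lambda\alpha=\omega(\lambda)$. Here the integer matrix
$\Lambda$ belongs to a finite list determined by the slopes, and $\lambda$ is a
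vector with entries in $L$ that lies in $\Lambda(L^m\otimes\Q)$. There are
finitely many such $\lambda$ modulo $\Lambda L^m$, and hence finitely many
strata up to moves (a).
\end{proof}

\section{Summation formulas}\label{secsum}
We first show that the argument of a nontrivial WZ pair cannot be free.

\begin{proof}[Proof of Theorem~\ref{pairs}]
Let $Y$ and $A$ be as in the previous proof, and suppose that $Y$ is not
rigid. Choose a basis $k,k'$ of $\Z^2$ with $A\subset\Z k$. For every
$t\in\C^*$ the family $Y$ contains the admissible term $T_t$ obtained from
$T_0$ by multiplying $S^{k'}$ by $t$, without changing $N$ or $S^k$. Thus
$H^1(T_t)\neq0$. Since $S^k-1$ is injective on $N$, the space $H^1(T_t)$ is the
kernel of $tS^{k'}-1$ on $N/(S^k-1)N$. So $S^{k'}$ has uncountably many
eigenvalues on a space of countable dimension, which is impossible.
\end{proof}

We now turn to terminating series. Write the index as $(n,k)$ with
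$k\in\Z^{d-1}$, and let $J=\{j:a_j=1\}$. By \eqref{refl} the factors with
$j\in J$ are the denominators $(q)_{-\ell_j\cdot(n,k)}$. Call $T_0$
\emph{terminating} if
\begin{itemize}
\item for all $n$ and $c$, the set of $k$ with $\ell_j\cdot(n,k)\leq c$ for all
$j\in J$ is finite;
\item every $j\notin J$ with $a_j\in p^\Z q^\Z$ has slope $(l,0,\dots,0)$ with
$l>0$.
\end{itemize}
The second condition allows factors such as $(q)_n$ in the numerator and
excludes accidental poles. The Frenkel--Turaev term with generic parameters
is terminating.

For $f\in N(c,\dots,c)$ let $F(n,k)$ be the value of $S^{(n,k)}f$ at
$x=(1,\dots,1)$. By \eqref{shift} it is the value of a holomorphic function
times
\begin{equation}\label{value}
\prod_{j=1}^m(a_j)_{\ell_j\cdot(n,k)-c}.
\end{equation}
The factorial $(1)_\nu$ is finite for all $\nu$ and vanishes for $\nu>0$. So for
a terminating term and $n\geq c\geq0$, the numbers $F(n,k)$ are finite, and
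vanish for all but finitely many $k$.

\begin{corollary}\label{sum}
Let $T_0$ be terminating, with $p$ and $q$ multiplicatively independent. Let
$f$ be the coefficient of $dk_1\wedge\dots\wedge dk_{d-1}$ in a closed
$(d-1)$-form, and suppose that
\begin{equation}\label{id}
\sum_{k\in\Z^{d-1}}F(n,k)=1\qquad\text{for all large }n.
\end{equation}
Then the form is not exact. Let $Y'$ be the subfamily of $Y$ on which the
$\alpha_j$ with $j\in J$ keep their values, so that $p$ and $q$ are still free.
Then $f$ extends to a meromorphic family on $Y'$, regular at $T_0$, for which
\eqref{id} holds identically.
\end{corollary}
\begin{proof}
If the form were exact, $F$ would be a sum of differences in the $k_i$ of
finitely supported functions for large $n$, and the sum would vanish.

Extend the form by Theorem~\ref{main}, with coefficients in $N(c,\dots,c)$.
Outside countably many hypersurfaces the terms in $Y'$ are admissible and
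terminating. For these, summing the equation of closedness over $k$ shows that
$\sum_kF(n,k)$ is independent of $n\geq c$. By \eqref{value}, for fixed $n$ this
is a finite sum of functions that are meromorphic on $Y'$ and regular at $T_0$.
Its value at $T_0$ is $1$, and we divide the form by it.
\end{proof}

For a single sum with a nondegenerate term, Theorem~\ref{pairs} now applies. The
argument of the series, and the base of any exponential factor in its closed
form, are then monomials throughout the family.

\section{Discussion}
Our results rule out WZ identities peculiar to one elliptic curve or to one
point of infinite order on it. They also show that the number of free
parameters in an identity need not be found by experiment. Every relation
between the $a_j$ that does not follow from balancing and resonance can be
dropped. For given slopes only finitely many families remain to be examined,
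and for a rigid family the ranks of the complex $K$ at a single admissible
point determine the cohomology at all such points.

There are three limitations. First, we have assumed a WZ certificate.
Corollary~\ref{sum} says nothing about a sum that has a closed form but whose
telescoping recurrences all have higher order. Secondly, the factor $f$ in
\eqref{summand} deforms as a quotient of theta functions of $x$. We do not
claim that it remains a product of factors $E(bx^\ell)$.

Thirdly, the nome must be nonzero, since the case $p=0$ has only two periods.
So we do not prove Warnaar's expectation~\cite{W} that balanced,
very-well-poised basic identities lift to the elliptic level. Nor do we
settle his problem of finding transformations in bases $q$ and $q^r$ for all
$r$. By \eqref{mult} such terms are covered by Theorem~\ref{main}, which
prescribes the shape of any WZ identity among them. To decide which of these
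identities exist, one would like a formula for $\dim H^{d-1}(T)$ in terms of the
slopes and resonances alone.

\end{document}
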